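\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cups}{\mathsf{U}}
\newcommand{\caps}{\mathsf{N}}

\begin{document}
\title{String links up to self delta-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self $C_k$-equivalence is generated by the $C_k$-moves whose strands all lie on one component. For $k=1$ it is link-homotopy, for which string links and links were classified by Habegger and Lin. We solve the next case, self delta-equivalence, for any number of components. A complete set of invariants for string links consists of the Milnor invariants in which no index occurs more than twice, together with finitely many one-loop coefficients of the Kontsevich integral. We deduce a theorem of Goussarov--Habiro type, and an algorithm which decides whether two links are self delta-equivalent. For arbitrary $k$, we classify string links up to a finite ambiguity.
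\end{abstract}

\maketitle

\section{Introduction}

Choose points $x_1,\dots,x_n$ in the interior of a disk $D^2$. An \emph{$n$-string link} is a union of $n$ disjoint arcs in $D^2\times[0,1]$, called strings, the $i$th of which goes from $(x_i,0)$ to $(x_i,1)$. Stacking turns the set $\SL(n)$ of their isotopy classes into a monoid, whose unit is the trivial string link $\1$. Joining the two ends of each string of $L$ gives its \emph{closure} $\hat L$, and every ordered oriented link is a closure.

Much of what is known about $\SL(n)$ comes from its quotients by $C_k$-moves. Goussarov \cite{G} and Habiro \cite{H} proved that knots are $C_k$-equivalent exactly when their finite type invariants of degree less than $k$ agree, and conjectured the same for string links. Massuyeau proved a rational version \cite{Ma}. Meilhan and Yasuhara classified string links up to $C_k$-equivalence for $k\le5$ \cite{MY1}. In \cite{MY2} they reached $k=6$ for two strings by showing that the quotient is abelian, and they showed that commutativity fails from $k=8$ on.

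This paper deals with a closely related family of quotients, in which the degree is bounded only in terms of $n$. A \emph{self $C_k$-move} is a $C_k$-move whose $k+1$ strands belong to a single component \cite{SY}. These moves generate the \emph{self $C_k$-equivalence}, and we denote the quotient monoid by $\SL(n)/sC_k$. The case $k=1$ is Milnor's link-homotopy. Habegger and Lin \cite{HL1} classified string links up to link-homotopy by the Milnor invariants without repeated index, and derived an algorithm for links.

A $C_2$-move is a delta move, so the case $k=2$ is called \emph{self $\Delta$-equivalence}. Nakanishi and Ohyama classified $2$-component links up to this relation \cite{NO}. For a sequence $I$ of indices, let $r(I)$ be the largest number of occurrences of one index. Fleming and Yasuhara showed that the Milnor invariants $\mu(I)$ with $r(I)\le2$ are self $\Delta$-equivalence invariants, and that they do not classify string links \cite{FY}. Yasuhara proved that they detect the trivial link \cite{Y1}, and that they classify string links up to the coarser relation generated by self $\Delta$-moves \emph{and concordance} \cite{Y2}. Further results modulo concordance are in \cite{MY1,CST2}. As far as we know, no classification up to self $\Delta$-equivalence itself was available for three or more components.

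We identify the missing invariants. Consider the cyclic sequences $J=(j_1\dots j_m)$ of $m\ge2$ distinct indices in $\{1,\dots,n\}$, up to reversal, and let $\mathcal W(n)$ be a set of representatives. Its cardinality is
\[
\binom n2+\frac12\sum_{m=3}^n\binom nm(m-1)!.
\]
The \emph{wheel} $w_J$ is the Jacobi diagram made of a circle with $m$ legs, labelled $j_1,\dots,j_m$ in this order. Let $\omega_J(L)\in\Q$ be the coefficient of $w_J$ in the Kontsevich integral of $L$; this is a finite type invariant of degree $m$. Let $W_J$ be the string link obtained from $\1$ by surgery along a clasper of shape $w_J$. Precise definitions are given below. Products over $\mathcal W(n)$ are always taken in a fixed order in which the length of $J$ does not decrease.

\begin{theorem}\label{main}
Let $L$ and $L'$ be $n$-string links.
\begin{enumerate}
\item $L$ and $L'$ are self $\Delta$-equivalent if and only if $\mu_L(I)=\mu_{L'}(I)$ for all $I$ with $r(I)\le2$, and $\omega_J(L)=\omega_J(L')$ for all $J\in\mathcal W(n)$.
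\item The Milnor invariants with $r(I)\le2$ of $L$ and $L'$ agree if and only if $L$ is self $\Delta$-equivalent to $\big(\prod_{J}W_J^{a_J}\big)\cdot L'$ for some integers $a_J$. These integers are unique.
\item $\SL(n)/sC_2$ is a finitely generated torsion-free nilpotent group.
\end{enumerate}
\end{theorem}

Say that an invariant with values in an abelian group has \emph{self-type less than $k$} if it vanishes on each singular string link with exactly $k$ double points, all of which are self-intersections of one string. This is a componentwise form of the finite type condition of Kirk and Livingston \cite{KL}; see also \cite{Me}. We obtain the following analogue of the Goussarov--Habiro conjecture.

\begin{corollary}\label{corGH}
Two $n$-string links are self $\Delta$-equivalent if and only if they share all invariants of self-type less than $2$. It is enough to use those which are rational valued and of finite type of degree at most $2n-1$.
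\end{corollary}

Theorem \ref{main} also yields the counterpart of the Habegger--Lin algorithm.

\begin{theorem}\label{links}
There is an algorithm which decides whether two ordered oriented links in $S^3$ are self $\Delta$-equivalent.
\end{theorem}

Behind Theorem \ref{main} lies a numerical rule which is valid for every $k$. Define the \emph{weight} of a connected Jacobi diagram $D$ by
\[
\wt(D)=b_1(D)+\max_i\ell_i(D),
\]
where $b_1$ is the first Betti number and $\ell_i$ is the number of legs labelled $i$. Let $\mathcal C_k(n)$ be the rational vector space spanned, modulo AS and IHX, by the connected diagrams of weight at most $k$, other than chords with two equal labels. It is finite dimensional. Let $z_k(L)\in\mathcal C_k(n)$ be the corresponding part of the Kontsevich integral.

\begin{theorem}\label{allk}
For all $n,k\ge1$, the monoid $\SL(n)/sC_k$ is a finitely generated nilpotent group of Hirsch length $\dim\mathcal C_k(n)$. The map $z_k$ is well defined on this group, and its fibres are the cosets of the torsion subgroup, which is finite.
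\end{theorem}

For $k=1$ only trees without repeated labels remain, and one recovers the diagrammatic description of link-homotopy in \cite{BN2,HM}. For $k=2$ the only diagrams with a loop that remain are spanned by the wheels $w_J$. The Hirsch length of $\SL(n)/sC_2$ is, for instance, $3$ for $n=2$ and $21$ for $n=3$.

\begin{remark}
We do not settle the Goussarov--Habiro conjecture itself. Likewise, for $k\ge3$ we do not determine the finite ambiguity in Theorem \ref{allk}.
\end{remark}

\section{Claspers}\label{sec:claspers}

We refer to \cite{H} for claspers, and to \cite{BN1} for Jacobi diagrams. This section lists the known results that we use, and then proves two lemmas.

\subsection{Diagrams and the Kontsevich integral}

A Jacobi diagram is a unitrivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices are its \emph{legs}, and we require a leg in each component. Its degree is half the number of its vertices. A diagram is \emph{labelled} if each leg carries an index in $\{1,\dots,n\}$. It is a diagram \emph{on $n$ strings} if, in addition, the legs with a given index are totally ordered. Connectedness and $b_1$ always refer to the graph alone. A connected diagram with $\ell$ legs has degree $\ell+b_1-1$, so a diagram of weight at most $k$ has degree at most $nk-1$.

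Let $\mathcal A(n)$ be the degree completion of the rational algebra of diagrams on $n$ strings modulo AS, IHX and STU. Let $\mathcal B(n)$ be that of labelled diagrams modulo AS and IHX, with the disjoint union as product. Averaging over all orderings of the legs is a coalgebra isomorphism $\chi:\mathcal B(n)\to\mathcal A(n)$ \cite{BN1,BN2}.

We denote by $Z(L)\in\mathcal A(n)$ the Kontsevich integral of $L$ with the zero framing, for a fixed rational associator and a fixed bracketing of the endpoints \cite{LM}. It is multiplicative and group-like. Hence $\chi^{-1}Z(L)$ is the exponential in $\mathcal B(n)$ of its connected part $z(L)$. The invariant $z_k(L)$ is the part of $z(L)$ of weight at most $k$. Chords with two equal labels do not occur in it, because the framing is zero.

\subsection{Calculus of claspers}

The $C_d$-equivalence is generated by surgeries along simple tree claspers of degree $d$. Such a clasper has $d+1$ leaves, and the surgery is a self $C_d$-move when they all meet the same string. Let $\SL_d(n)$ be the set of \emph{$C_d$-trivial} string links, that is, those which are $C_d$-equivalent to $\1$.

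The next statement gathers standard facts from \cite{H}. See also \cite{CT2}, \cite[Appendix E]{O} and \cite[\S2]{MY2}. The assertion on linking numbers is from \cite{MN}, and (5) is from \cite{CT1,GL}; compare \cite[Lemma 4.1]{MY2}.

\begin{proposition}\label{calculus}
\begin{enumerate}
\item Each $\SL(n)/C_N$ is a finitely generated nilpotent group. The sets $\SL_d(n)$ define a descending series of subgroups, in which commutators add degrees. Linking numbers identify $\SL(n)/C_2$ with $\Z^{\binom n2}$.
\item For $d\ge2$, surgery along simple graph claspers assigns to each connected diagram $D$ of degree $d$ on $n$ strings an element $[D]$ of the abelian group $\SL_d(n)/C_{d+1}$. The classes of trees generate this group. The AS, IHX and STU relations between connected diagrams hold in it. Adding a half-twist to an edge of the clasper changes the sign of the class.
\item If $L$ is $C_d$-trivial, then $Z(L)-1$ has no term of degree less than $d$. The term of degree $d$ is a homomorphism on $\SL_d(n)/C_{d+1}$ which, with the appropriate sign convention for $[D]$, sends $[D]$ to $D$.
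\item Let $T,T'$ be trees of degrees $a,b\ge1$. The commutator of the corresponding string links has class $\sum\pm[T\vee_{v,v'}T']$ in $\SL_{a+b}(n)/C_{a+b+1}$. The sum is over the pairs of legs $v$ of $T$ and $v'$ of $T'$ on the same string, and $T\vee_{v,v'}T'$ is obtained by merging $v$ and $v'$ into a trivalent vertex with a new leg on that string.
\item Surgery on $\1$ along a simple graph clasper with a loop gives a string link concordant to $\1$.
\item If $L'$ is obtained from $L$ by surgery along a simple tree clasper of degree $k$, then $L'-L$ is an integral combination of singular string links with $k$ double points, all lying in a regular neighbourhood of the clasper.
\end{enumerate}
\end{proposition}

\begin{convention}\label{conv}
For each connected diagram $D$ on $n$ strings, we fix a clasper which represents $[D]$ and call $\1_D$ the result of surgery. For $a<0$, the symbol $\1_D^{\,a}$ stands for the product of $|a|$ copies of the string link obtained from this clasper with an extra half-twist. We put $W_J=\1_{w_J}$. Thus every $W_J^a$ is concordant to $\1$.
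\end{convention}

We also need the following result of Fleming and Yasuhara.

\begin{proposition}[\cite{FY}]\label{FY}
Surgery along a simple tree clasper having at least $k+1$ leaves on one string preserves the self $C_k$-equivalence class.
\end{proposition}

\subsection{Milnor invariants}

The integer $\mu_L(i_1\dots i_dj)$ is the coefficient of $X_{i_1}\cdots X_{i_d}$ in the Magnus expansion of the $j$th preferred longitude of $L$. It is a concordance invariant \cite{Ca}, and it is a self $C_k$-equivalence invariant when $r(i_1\dots i_dj)\le k$ \cite{FY}.

The \emph{content} of a sequence is the multiset of its entries. A longitude of $LL'$ is the product of a longitude of $L$ and a longitude of $L'$, in which each meridian has been conjugated by the corresponding longitude of $L$. Expanding gives
\begin{equation}\label{product}
\mu_{LL'}(I)=\mu_L(I)+\mu_{L'}(I)+Q_I(L,L').
\end{equation}
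Here $Q_I$ is a universal polynomial in invariants $\mu(I')$ such that $I'$ is shorter than $I$ and has content contained in that of $I$. Each monomial of $Q_I$ involves both $L$ and $L'$.

Let $\mathsf L=\bigoplus\mathsf L_d$ be the free Lie ring on $X_1,\dots,X_n$, viewed in the free associative ring. Let $\mathcal T_d$ be the abelian group of labelled trees of degree $d$ modulo AS and IHX. Define
\[
\eta:\mathcal T_d\to\mathsf L_1\otimes\mathsf L_d,\qquad \eta(T)=\sum_vX_{i(v)}\otimes T_v,
\]
where $v$ runs over the legs, $i(v)$ is the label of $v$, and $T_v$ is the bracket given by $T$ rooted at $v$. The image of $\eta$ lies in the kernel $\mathsf D_d$ of the bracket $\mathsf L_1\otimes\mathsf L_d\to\mathsf L_{d+1}$. For $I=(i_1\dots i_dj)$, we call the coefficient of $X_j\otimes X_{i_1}\cdots X_{i_d}$ the \emph{$I$-coefficient}.

\begin{proposition}\label{milnor}
Let $d\ge2$.
\begin{enumerate}
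\item \textup{(\cite{H,HM})} The Milnor invariants of length at most $d$ vanish on $\SL_d(n)$. Those of length $d+1$ are homomorphisms on $\SL_d(n)/C_{d+1}$. For a tree $T$, the value of $\mu(I)$ on $[T]$ is the $I$-coefficient of $\eta(T)$, up to a sign which depends only on $d$.
\item \textup{(\cite{HL2})} For each $\xi\in\mathsf D_d$, there is a string link whose Milnor invariants of length at most $d$ vanish, and whose Milnor invariants of length $d+1$ are the coefficients of $\xi$.
\end{enumerate}
\end{proposition}

\subsection{Two lemmas}\label{twolemmas}

A tree of degree $nk$ has $nk+1$ leaves, so $k+1$ of them lie on one string. By Proposition \ref{FY}, the monoid $G=\SL(n)/sC_k$ is therefore a quotient of $\SL(n)/C_{nk}$, and hence a finitely generated nilpotent group. Let $G_d$ be the image of $\SL_d(n)$ in $G$, and put
\[
\Gamma_d=G_d/G_{d+1}.
\]
Then $G_{nk}=1$, and $\Gamma_d$ is a quotient of $\SL_d(n)/C_{d+1}$. We keep the notation $[D]$ for classes in $\Gamma_d$.

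The first lemma says that every loop of a diagram can be traded for an extra leg on a string of our choice.

\begin{lemma}\label{heavy}
If $D$ is connected of degree $d\ge2$ and $\wt(D)>k$, then $[D]=0$ in $\Gamma_d$.
\end{lemma}

\begin{proof}
We use induction on $b_1(D)$. For trees this is Proposition \ref{FY}. Suppose that $b_1(D)>0$, and pick a leg $v$ on a string $i$ for which $\ell_i(D)$ is maximal.

Take a shortest path from $v$ to a cycle of $D$. If it has more than one edge, apply IHX to its last edge. In both resulting diagrams the cycle passes through the two ends of that edge, so the distance from $v$ to a cycle has decreased. The legs and $b_1$ are unchanged. We may thus assume that the neighbour of $v$ lies on a cycle.

The STU relation at $v$ now writes $[D]$ as a difference of two connected diagrams. In each of them $b_1$ has dropped by one and $\ell_i$ has increased by one. They have the same weight as $D$, so they vanish by induction.
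\end{proof}

The second lemma is a special case of the framing relation of Conant, Schneiderman and Teichner \cite{CST1}. We need it without passing to concordance classes.

\begin{lemma}\label{framing}
Let $T$ be a tree of degree $a\ge1$ whose legs lie on distinct strings, and let $S$ be the set of their labels. For $j\in S$, let $s_j(T)$ be obtained from two copies of $T$ by merging their legs labelled $j$. Then $\sum_{j\in S}\pm[s_j(T)]=0$ in $\Gamma_{2a}$, for suitable signs and orderings of the legs.
\end{lemma}

\begin{proof}
Apply Proposition \ref{calculus}(4) to the commutator of $\1_T$ with itself, which is trivial.
\end{proof}

\section{The group of self $C_k$-equivalence classes}\label{sec:allk}

In this section we prove Theorem \ref{allk}.

\subsection{Invariance}

For a possibly disconnected diagram $D$ and an index $i$, set
\[
e_i(D)=\sum_C\big(\ell_i(C)+b_1(C)-1\big),
\]
where $C$ runs over the components of $D$ which have a leg labelled $i$. All the terms are nonnegative. If $D$ is connected, then $\max_ie_i(D)=\wt(D)-1$.

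Let $\mathcal I_k\subset\mathcal A(n)$ and $\mathcal J_k\subset\mathcal B(n)$ be the closed subspaces spanned by the diagrams with $e_i\ge k$ for some $i$. Both are two-sided ideals. The AS and IHX relations preserve the components of a diagram, together with their Betti numbers and labels. So $\mathcal B(n)$ is graded by these data, and $\mathcal J_k$ is a homogeneous subspace.

\begin{lemma}\label{pbw}
We have $\chi(\mathcal J_k)=\mathcal I_k$.
\end{lemma}

\begin{proof}
Clearly $\chi(\mathcal J_k)\subset\mathcal I_k$. Conversely, let $D$ be a diagram on $n$ strings, and let $D^\circ$ be the underlying labelled diagram. By STU, $D-\chi(D^\circ)$ is a combination of diagrams obtained from $D$ by reordering the legs and then merging two consecutive legs. By induction on the number of legs, it suffices to check that merging does not decrease $e_i$.

If the two legs belong to one component, then its Betti number increases by one. Its number of legs labelled $i$ decreases by at most one, and stays positive if it was positive. If they belong to two components, then the Betti numbers add. So do the numbers of legs labelled $i$, except that one such leg is lost when the merged legs are labelled $i$. In that case both components contributed to $e_i$, and the loss is compensated by the disappearance of one term $-1$.
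\end{proof}

Since $\chi^{-1}Z=\exp z$ and $\mathcal J_k$ is a homogeneous ideal, Lemma \ref{pbw} gives
\begin{equation}\label{zZ}
z_k(L)=z_k(L')\quad\Longleftrightarrow\quad Z(L)\equiv Z(L')\pmod{\mathcal I_k}.
\end{equation}

\begin{proposition}\label{invariance}
Every invariant of self-type less than $k$ is a self $C_k$-equivalence invariant. The invariants $Z\bmod\mathcal I_k$ and $z_k$ have self-type less than $k$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{calculus}(6).

In the combinatorial computation of $Z$, a self-intersection of the $i$th string contributes the factor $e^{(c-\theta)/2}-e^{-(c-\theta)/2}$. Here $c$ is the chord which joins the two branches, and $\theta$ is an isolated chord on the $i$th string, which restores the zero framing. Hence the Kontsevich integral of a string link with $k$ such double points is a series of chord diagrams, each having at least $k$ chords with both ends on the $i$th string. These diagrams satisfy $e_i\ge k$. Finally, by Lemma \ref{pbw}, $z_k$ is the composite of $Z\bmod\mathcal I_k$ with a linear map.
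\end{proof}

\subsection{Proof of Theorem \ref{allk}}

By Proposition \ref{invariance}, $Z$ induces a homomorphism from $G$ to the group of elements of $\mathcal A(n)/\mathcal I_k$ with constant term $1$. This group is torsion-free. Let $K\subset G$ be the kernel. By \eqref{zZ}, the fibres of $z_k$ are the cosets of $K$.

Let $\mathcal C_{k,d}$ be the degree $d$ part of $\mathcal C_k(n)$. By Proposition \ref{calculus}(3), the degree $d$ part of $z_k$ defines a linear map
\[
\zeta_d:\Gamma_d\otimes\Q\to\mathcal C_{k,d}.
\]
We claim that it is an isomorphism. For $d=1$, both sides are given by linking numbers. For $d\ge2$, send a connected labelled diagram to the average of the classes $[D]$ over all orderings of its legs. This respects AS and IHX. The resulting map to $\Gamma_d\otimes\Q$ is onto, by STU and induction on the number of legs. By Lemma \ref{heavy} it factors through a surjection $\psi_d:\mathcal C_{k,d}\to\Gamma_d\otimes\Q$. Proposition \ref{calculus}(3) shows that $\zeta_d\psi_d$ is the identity, and the claim follows.

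The Hirsch length of $G$ is thus $\dim\mathcal C_k(n)$. Moreover, $(K\cap G_d)/(K\cap G_{d+1})$ embeds in the torsion subgroup of $\Gamma_d$. So $K$ is finite. Since $G/K$ is torsion-free, $K$ is the torsion subgroup of $G$.\qed

\section{The group of self $\Delta$-equivalence classes}\label{sec:delta}

We now take $k=2$, and write $\equiv$ for self $\Delta$-equivalence. Theorem \ref{allk} is not enough to prove Theorem \ref{main}, because the groups $\Gamma_d$ have generators which are invisible to the Milnor invariants of length $d+1$ and to the $\omega_J$. We show that these generators are detected by Milnor invariants of length $d+2$.

\subsection{Diagrams with a loop}

A connected diagram with $b_1\ge1$ and weight at most $2$ has exactly one cycle, and its labels are distinct. By IHX, applied to the edges which leave the cycle, and by AS, it is an integral combination of the wheels $w_J$ with $J\in\mathcal W(n)$.

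These wheels are linearly independent in $\mathcal B(n)$. Indeed, orient the cycle of a connected one-loop diagram, and multiply in order the Lie brackets given by the trees attached to it. Adding the results for the two orientations gives a combination of cyclic words, which is compatible with AS and IHX. For $w_J$ this combination is
\[
\pm\big(X_{j_1}\cdots X_{j_m}+(-1)^mX_{j_m}\cdots X_{j_1}\big).
\]
These elements are nonzero and have disjoint supports.

The wheels therefore form a basis of the part of $\mathcal C_2(n)$ with $b_1\ge1$. We define $\omega_J(L)$ as the coefficient of $w_J$ in $z_2(L)$. It is a self $\Delta$-equivalence invariant by Proposition \ref{invariance}. Proposition \ref{calculus}(3) and the multiplicativity of $Z$ give the following.

\begin{lemma}\label{wheels}
Let $P=\prod_{|J|\ge d}W_J^{a_J}$. For every string link $L$ and every $J\in\mathcal W(n)$ of length $d$, we have $\omega_J(PL)=a_J+\omega_J(L)$.
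\end{lemma}

For $d\ge2$, let $\Lambda_d\subset\Gamma_d$ be the subgroup generated by the diagrams with a loop. By Lemma \ref{heavy} and the reduction above, it is generated by the $[w_J]$ with $|J|=d$. By STU, the class of a tree modulo $\Lambda_d$ does not depend on the order of its legs. We thus have a surjection
\begin{equation}\label{surj}
\mathcal T_d\longrightarrow\Gamma_d/\Lambda_d,
\end{equation}
which kills the trees in which some label occurs three times or more.

\subsection{Standard trees}

We use linear trees as generators, in the manner of \cite{Y2,MY1}. For $I=(i_0\dots i_d)$, let $t(I)\in\mathcal T_d$ be a path with ends labelled $i_0$ and $i_d$, with legs $i_1,\dots,i_{d-1}$ attached in this order on one side. Write $\bar I$ for the reversed sequence. By AS,
\begin{equation}\label{reverse}
t(\bar I)=(-1)^{d-1}t(I).
\end{equation}
By IHX, a tree with two chosen legs is an integral combination of linear trees having these legs as ends.

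For each content of size at least $3$ with multiplicities at most $2$, we select some \emph{standard} sequences $I=(a\,u\,b)$, where $a$ and $b$ are indices and $u$ is a sequence.
\begin{itemize}
\item If no index is repeated, $a$ is the least index, $b$ is the greatest, and $u$ is arbitrary.
\item Otherwise $a=b$ is the least repeated index, and we keep one sequence $u$ from each pair $\{u,\bar u\}$.
\end{itemize}
In both cases $a$ does not occur in $u$. The standard $t(I)$ of a given content generate the part of $\mathcal T_d$ with that content.

A standard sequence with $I=\bar I$ is either an \emph{even palindrome} $(v\,\bar v)$ or an \emph{odd palindrome} $(v\,j\,\bar v)$. Here the entries of $v$ are distinct, the first one is the least, and $j$ does not occur in $v$.

\begin{lemma}\label{triangular}
Let $I$ and $I'$ be standard sequences of length $d+1$.
\begin{enumerate}
\item If $I'\ne I$, then the $I'$-coefficient of $\eta(t(I))$ is zero.
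\item The $I$-coefficient of $\eta(t(I))$ is $\pm1$ if $I$ is not a palindrome, and $\pm2$ if $I$ is an even palindrome.
\item If $I$ is an odd palindrome, then $2t(I)=0$ and $\eta(t(I))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $I=(a\,u\,b)$ and $I'=(a\,u'\,b)$ have the same content. Only the legs labelled $b$ contribute to the $I'$-coefficient. Rooting $t(I)$ at its last end gives
\[
\pm[\cdots[[X_a,X_{u_1}],X_{u_2}],\dots,X_{u_{d-1}}].
\]
Since $a$ does not occur in $u$, the only monomial of this bracket which begins with $X_a$ is $X_aX_{u_1}\cdots X_{u_{d-1}}$. If $a=b$, the other end contributes the same expression for $\bar u$, multiplied by $(-1)^{d-1}$. This proves (1) and (2). Statement (3) follows from \eqref{reverse}, because the target of $\eta$ is torsion-free.
\end{proof}

\subsection{Palindromes}

Odd palindromes occur only when $d$ is even. Throughout this subsection, we put
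\[
d=2m-2\ge2\qquad\text{and}\qquad N=\binom nm(m-1)!.
\]
Then $N$ is the number of even palindromes of length $d+2$. Let $\Sigma_d\subset\Gamma_d/\Lambda_d$ be the subgroup generated by the $t(I)$, for $I$ an odd palindrome of length $d+1$. It has exponent at most $2$.

\begin{lemma}\label{upper}
The group $\Sigma_d$ is generated by $N$ of the trees $t(I)$, with $I$ an odd palindrome.
\end{lemma}

\begin{proof}
Let $S$ be a set of $m$ indices and let $j\in S$. There are $(m-2)!$ odd palindromes with set of entries $S$ and middle entry $j$. Let $\Sigma_{S,j}$ be the subgroup that they generate in $\Gamma_d/\Lambda_d$.

Fix $j_0\in S$, and let $(v\,j_0\,\bar v)$ be one of the generators of $\Sigma_{S,j_0}$. Apply Lemma \ref{framing} to the linear tree $T$ with labels $(v\,j_0)$. We have $s_{j_0}(T)=\pm t(v\,j_0\,\bar v)$.

For any $j\in S$, exchanging the two copies of $T$ in $s_j(T)$ reverses the cyclic order at exactly one vertex. So $2s_j(T)=0$ in $\mathcal T_d$, and $\eta(s_j(T))=0$. By Lemma \ref{triangular}, an expression of $s_j(T)$ in standard trees can then only involve odd palindromes. Looking at contents, we see that $s_j(T)$ maps into $\Sigma_{S,j}$.

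Lemma \ref{framing} now gives $\Sigma_{S,j_0}\subset\sum_{j\ne j_0}\Sigma_{S,j}$. This leaves $(m-1)(m-2)!$ generators for each $S$.
\end{proof}

For a string link $L$, let
\[
\sigma(L)=\big(\mu_L(v\,\bar v)\bmod2\big)_v\in(\Z/2)^N,
\]
where $(v\,\bar v)$ runs over the even palindromes of length $d+2$. This is a self $\Delta$-equivalence invariant. It plays the role of the higher-order Sato--Levine invariants of \cite{CST1}.

\begin{lemma}\label{lower}
\begin{enumerate}
\item $\sigma$ vanishes on $C_{d+1}$-trivial string links.
\item Each vector of the standard basis of $(\Z/2)^N$ is equal to $\sigma(L)$ for some $L$ whose Milnor invariants of length at most $d+1$ all vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{triangular}, the $(v\,\bar v)$-coefficient of $\eta$ is even on the standard trees of the same content. It vanishes on trees of any other content. Hence it is even on $\mathcal T_{d+1}$, and (1) follows from Proposition \ref{milnor}(1).

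The tree $t(v\,\bar v)$ has an involution which exchanges its two halves and fixes no leg. It reverses the cyclic order at each of the $d$ trivalent vertices, and $d$ is even. So the terms of $\eta(t(v\,\bar v))$ are equal in pairs, and $\xi=\frac12\eta(t(v\,\bar v))$ lies in $\mathsf L_1\otimes\mathsf L_{d+1}$. As $\mathsf L$ is torsion-free, $\xi$ belongs to $\mathsf D_{d+1}$. By Lemma \ref{triangular}, its $(v\,\bar v)$-coefficient is $\pm1$, and its coefficients at the other even palindromes are zero. Now apply Proposition \ref{milnor}(2).
\end{proof}

\subsection{String links with vanishing Milnor invariants}

The following is the main step. We compare the upper bound of Lemma \ref{upper} with the lower bound of Lemma \ref{lower}.

\begin{proposition}\label{key}
Let $d\ge2$, and suppose that $\mu_L(I)=0$ whenever $r(I)\le2$ and $|I|\le d+1$. Then $L\equiv\big(\prod_{|J|<d}W_J^{a_J}\big)\cdot L'$ for some integers $a_J$ and some $C_d$-trivial string link $L'$.
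\end{proposition}

\begin{proof}
For $d=2$, the linking numbers of $L$ vanish, so $L$ is $C_2$-trivial. We assume the statement for some $d\ge2$ and prove it for $d+1$.

\medskip\noindent\emph{Step 1.} Let $M$ be any string link which satisfies the hypothesis for $d$. By induction $M\equiv P\cdot M'$, where $P$ is a product of wheels of degree less than $d$ and $M'$ is $C_d$-trivial. Since $P$ is concordant to $\1$, the string links $M$ and $M'$ have the same Milnor invariants with $r\le2$.

By \eqref{surj}, the class of $M'$ in $\Gamma_d/\Lambda_d$ can be written $\sum c_It(I)$, with $I$ standard. Each $\mu(I)$, for $I$ standard of length $d+1$, is a homomorphism on $\Gamma_d$. It vanishes on $\Lambda_d$ by Proposition \ref{calculus}(5), and it vanishes on $M'$. So Lemma \ref{triangular} shows that $c_I=0$ unless $I$ is an odd palindrome.

If $d$ is odd, the class of $M'$ thus lies in $\Lambda_d$, which is generated by the wheels of degree $d$. This completes the induction step in that case.

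If $d$ is even, the class of $M'$ modulo $\Lambda_d$ lies in $\Sigma_d$. Let $S_1,\dots,S_N$ be string links obtained by surgery along the generators of Lemma \ref{upper}. We get
\begin{equation}\label{form}
M\equiv\Big(\prod_{|J|\le d}W_J^{a_J}\Big)\cdot S_1^{\varepsilon_1}\cdots S_N^{\varepsilon_N}\cdot M'',
\end{equation}
where $\varepsilon_q\in\{0,1\}$ and $M''$ is $C_{d+1}$-trivial.

\medskip\noindent\emph{Step 2.} Suppose that $d$ is even. All Milnor invariants of length at most $d+1$ vanish on each factor of \eqref{form}; for the $S_q$ this is Lemma \ref{triangular}(3). By \eqref{product}, the invariants of length $d+2$ are therefore additive over this product. With Lemma \ref{lower}(1), this gives
\begin{equation}\label{sigma}
\sigma(M)=\sum_{q=1}^N\varepsilon_q\,\sigma(S_q).
\end{equation}
Take for $M$ the string links of Lemma \ref{lower}(2). Then \eqref{sigma} shows that the $N$ vectors $\sigma(S_q)$ span $(\Z/2)^N$. Hence they are linearly independent.

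Finally, let $L$ satisfy the hypothesis for $d+1$, and take $M=L$. Then $\sigma(L)=0$, so all the $\varepsilon_q$ vanish, and \eqref{form} is the required decomposition.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{corGH}}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). The `if' part holds because the $W_J^{a_J}$ are concordant to $\1$.

Suppose that $L$ and $L'$ have the same Milnor invariants with $r\le2$. Let $M$ represent the inverse of $L'$ in $G$. By \eqref{product}, $LM$ has the same Milnor invariants with $r\le2$ as $L'M\equiv\1$. Apply Proposition \ref{key} to $LM$ with $d=2n$. Since $G_{2n}=1$, we obtain $LM\equiv\prod W_J^{a_J}$, that is, $L\equiv\big(\prod W_J^{a_J}\big)\cdot L'$.

If two different families of exponents gave the same element of $G$, let $d$ be the least length at which they differ. After cancelling the common factors with $|J|<d$, Lemma \ref{wheels} would give a contradiction. This proves (2).

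In (1), we already know that the $\mu(I)$ and the $\omega_J$ are invariants. If they agree on $L$ and $L'$, write $L\equiv\big(\prod W_J^{a_J}\big)\cdot L'$. Lemma \ref{wheels} shows, by induction on $|J|$, that all the $a_J$ vanish.

For (3), suppose that $L^q\equiv\1$ with $q\ge1$. If some $\mu_L(I)$ with $r(I)\le2$ were nonzero, then for a shortest such $I$ the formula \eqref{product} would give $\mu_{L^q}(I)=q\mu_L(I)\ne0$. So $L\equiv\prod W_J^{a_J}$ by (2). If some exponent were nonzero, then for a shortest such $J$ we would have $\omega_J(L^q)=qa_J\ne0$, by Lemma \ref{wheels}. Hence $L\equiv\1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGH}]
One direction is Proposition \ref{invariance}. For the other, Theorem \ref{main}(3) and Theorem \ref{allk} show that $z_2$ is injective on $G$. Its coordinates are rational finite type invariants of degree at most $2n-1$, and they have self-type less than $2$.
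\end{proof}

\section{Links}\label{sec:links}

In this section we prove Theorem \ref{links}. We follow the idea of Habegger and Lin \cite{HL1} of letting $2n$-string links act on $n$-string links.

\subsection{Links as double cosets}

Here $k$ is arbitrary, and $\equiv$ denotes self $C_k$-equivalence. Let $H=\SL(2n)/sC_k$, with its subgroups $H_d$ as in Section \ref{twolemmas}. We label the $2n$ strings $1,\dots,n,n',\dots,1'$, and reverse the orientation of the last $n$.

Let $\cups$ be the tangle of $n$ nested cups which join $i'$ to $i$, and let $\caps$ be the tangle of $n$ nested caps which join $i$ to $i'$. In a product, the left factor is placed on top. Adding $n$ trivial strings defines a homomorphism $\iota:\SL(n)\to\SL(2n)$, and we have $\hat L=\caps\,\iota(L)\,\cups$.

The map $L\mapsto\iota(L)\cups$ is a bijection from $\SL(n)$ to the set of tangles made of $n$ arcs with the same ends as the arcs of $\cups$. It is induced by a homeomorphism of balls, so it respects $C_d$-moves and self $C_k$-moves. The group $H$ acts on the self $C_k$-equivalence classes of these tangles. Consider the stabilizers
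\[
H^-=\{\Sigma\in H:\Sigma\cups\equiv\cups\},\qquad H^+=\{\Sigma\in H:\caps\Sigma\equiv\caps\}.
\]

\begin{proposition}\label{cosets}
The links $\hat L$ and $\hat L'$ are self $C_k$-equivalent if and only if $\iota(L')\in H^+\iota(L)H^-$.
\end{proposition}

\begin{proof}
The `if' part is clear. For the converse, note that the complement of the cylinder containing $L$ is a ball which meets $\hat L$ in a trivial tangle. This ball is a regular neighbourhood of a tree which touches each component once. By general position, a simple clasper for $\hat L$ can be isotoped off it. So a self $C_k$-move on $\hat L$ is realized by one on $L$, and we may assume that $\hat L$ and $\hat L'$ are the same link.

The first presentation of this link gives a parametrized ball $B_-$ which contains the cups. The second gives a parametrized ball $B_+$ which contains the caps. These balls are again regular neighbourhoods of trees, so we can make them disjoint by an isotopy which preserves the link. Their complement is a copy of $S^2\times[0,1]$, which meets the link in $2n$ arcs joining corresponding marked points. Removing a vertical arc disjoint from them, we obtain a $2n$-string link $\Sigma$.

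The complements of $B_-$ and of $B_+$ give $\caps\Sigma=\caps\,\iota(L)$ and $\Sigma\cups=\iota(L')\cups$. Thus $\Sigma\in H^+\iota(L)$ and $\iota(L')\in\Sigma H^-$.
\end{proof}

For $\Sigma\in\SL(2n)$, let $p(\Sigma)$ be the $n$-string link defined by $\Sigma\cups=\iota(p(\Sigma))\cups$. This induces a map $H\to G$ which sends $H_d$ to $G_d$.

\begin{lemma}\label{generators}
For each $d<2nk$, let $E_d$ be a finite set of $C_d$-trivial string links which generates $H_d/H_{d+1}$. Then $H^-$ is generated by the elements $\iota(p(e))^{-1}e$, with $e\in\bigcup_dE_d$.
\end{lemma}

\begin{proof}
These elements lie in $H^-\cap H_d$ for $e\in E_d$. Let $e,e'\in H_d$. Since $H_d$ is central modulo $H_{d+1}$, there is $h\in H_{d+1}$ such that
\[
ee'\cups\equiv e\,\iota(p(e'))\cups\equiv h\,\iota(p(e'))\,e\,\cups\equiv h\,\iota(p(e')p(e))\cups.
\]
So $p$ induces a homomorphism $H_d/H_{d+1}\to\Gamma_d$.

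Given $s\in H^-\cap H_d$, write $s=\prod e^{a_e}$ modulo $H_{d+1}$, with $e\in E_d$. Then $\prod p(e)^{a_e}$ lies in $G_{d+1}$. Hence $s$ equals $\prod(\iota(p(e))^{-1}e)^{a_e}$ modulo $H^-\cap H_{d+1}$. We conclude by descending induction on $d$.
\end{proof}

The symmetric statement holds for $H^+$.

\subsection{Proof of Theorem \ref{links}}

Let $k=2$. Let $V$ be the finite dimensional quotient of $\mathcal A(2n)$ by $\mathcal I_2$ and by all diagrams of degree at least $4n$. Left multiplication by the Kontsevich integral represents $H$ on $V$ by unipotent rational matrices, which can be computed from a diagram \cite{LM}. This representation is faithful, because $z_2$ is a complete invariant of $H$ and has degree at most $4n-1$.

Surgeries along trees provide explicit sets $E_d$. So Lemma \ref{generators} gives explicit generating matrices for $H$, $H^+$ and $H^-$. A finitely generated group of unipotent rational matrices preserves a lattice, and a finite presentation of it can be computed \cite{BCRS}.

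Given two links, write them as closures $\hat L$ and $\hat L'$. By Proposition \ref{cosets}, we must decide whether $\iota(L')\iota(L)^{-1}$ lies in the product of the subgroups $H^+$ and $\iota(L)H^-\iota(L)^{-1}$. In a polycyclic group, a product of two subgroups is closed in the profinite topology \cite{LW}. We can therefore enumerate in parallel the elements of this product and the finite quotients of $H$. After finitely many steps, we find either the given element in the product, or a finite quotient which separates it from the product.\qed

\begin{thebibliography}{BCRS}

\bibitem[BN1]{BN1} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995).

\bibitem[BN2]{BN2} D. Bar-Natan, \emph{Vassiliev homotopy string link invariants}, J. Knot Theory Ramifications \textbf{4} (1995).

\bibitem[BCRS]{BCRS} G. Baumslag, F. B. Cannonito, D. J. S. Robinson and D. Segal, \emph{The algorithmic theory of polycyclic-by-finite groups}, J. Algebra \textbf{142} (1991).

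\bibitem[Ca]{Ca} A. J. Casson, \emph{Link cobordism and Milnor's invariant}, Bull. London Math. Soc. \textbf{7} (1975).

\bibitem[CST1]{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Whitney tower concordance of classical links}, Geom. Topol. \textbf{16} (2012).

\bibitem[CST2]{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Clasper concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem[CT1]{CT1} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology \textbf{43} (2004).

\bibitem[CT2]{CT2} J. Conant and P. Teichner, \emph{Grope cobordism and Feynman diagrams}, Math. Ann. \textbf{328} (2004).

\bibitem[FY]{FY} T. Fleming and A. Yasuhara, \emph{Milnor's invariants and self $C_k$-equivalence}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem[GL]{GL} S. Garoufalidis and J. Levine, \emph{Concordance and 1-loop clovers}, Algebr. Geom. Topol. \textbf{1} (2001).

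\bibitem[G]{G} M. N. Goussarov, \emph{Variations of knotted graphs. The geometric technique of $n$-equivalence}, Algebra i Analiz \textbf{12} (2000).

\bibitem[HL1]{HL1} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[HL2]{HL2} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998).

\bibitem[HM]{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000).

\bibitem[H]{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000).

\bibitem[KL]{KL} P. Kirk and C. Livingston, \emph{Vassiliev invariants of two component links and the Casson--Walker invariant}, Topology \textbf{36} (1997).

\bibitem[LM]{LM} T. T. Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. \textbf{102} (1996).

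\bibitem[LW]{LW} J. C. Lennox and J. S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. \textbf{33} (1979).

\bibitem[Ma]{Ma} G. Massuyeau, \emph{Finite-type invariants of 3-manifolds and the dimension subgroup problem}, J. London Math. Soc. \textbf{75} (2007).

\bibitem[MY1]{MY1} J.-B. Meilhan and A. Yasuhara, \emph{Characterization of finite type string link invariants of degree $<5$}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010).

\bibitem[MY2]{MY2} J.-B. Meilhan and A. Yasuhara, \emph{Abelian quotients of the string link monoid}, arXiv:1301.3001.

\bibitem[Me]{Me} S. A. Melikhov, \emph{Topological isotopy and finite type invariants}, arXiv:2406.09331.

\bibitem[MN]{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. \textbf{284} (1989).

\bibitem[NO]{NO} Y. Nakanishi and Y. Ohyama, \emph{Delta link homotopy for two component links, III}, J. Math. Soc. Japan \textbf{55} (2003).

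\bibitem[O]{O} T. Ohtsuki, \emph{Quantum invariants}, World Scientific, 2002.

\bibitem[SY]{SY} T. Shibuya and A. Yasuhara, \emph{Self $C_k$-move, quasi self $C_k$-move and the Conway potential function for links}, J. Knot Theory Ramifications \textbf{13} (2004).

\bibitem[Y1]{Y1} A. Yasuhara, \emph{Self delta-equivalence for links whose Milnor's isotopy invariants vanish}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem[Y2]{Y2} A. Yasuhara, \emph{Classification of string links up to self delta-moves and concordance}, Algebr. Geom. Topol. \textbf{9} (2009).

\end{thebibliography}

\end{document}
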